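\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{baseline}{Baseline}

\newcommand{\nt}{\tilde{n}}
\newcommand{\mt}{\tilde{m}}
\newcommand{\rt}{\tilde{R}}
\newcommand{\wt}{\tilde{W}}
\newcommand{\Kt}{\tilde{K}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Cpf}{C_{\sf pf}}
\newcommand{\Cno}{C_{\sf no}}
\newcommand{\Ctpf}{\tilde{C}_{\sf pf}}
\newcommand{\Ctno}{\tilde{C}_{\sf no}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\im}{im}

\title{Two-Way Interference Channel Capacity: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
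In a two-way interference channel (IC), each direction must carry its own messages along with any feedback for the opposite direction. Suh, Cho and Tse determined the achievable pairs of forward and backward sum rates for the linear deterministic model with a symmetric IC in each direction. We give a short, self-contained proof of their theorem for all channel parameters. For achievability, we show that the slack in each of their two bounds on the total rate counts the feedback requests, of a matching type, that a channel can serve on top of its data. One counting argument then replaces an analysis of five regimes and their subcases. For the converse, one application of submodularity replaces two lemmas based on triple mutual information.
\end{abstract}

\section{Introduction}

When data flow in both directions, as in Shannon's two-way channel~\cite{Shannon}, each direction can also act as a feedback link for the other. Between two nodes joined by orthogonal memoryless channels this brings no gain. With interference it can, because feedback may raise the capacity of an interference channel (IC) by an unbounded amount~\cite{SuhTse}. The feedback must, however, share a channel with the reverse traffic. How much of the gain survives?

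Suh, Wang and Tse~\cite{SuhWangTse} studied this question in the linear deterministic model~\cite{ADT} and found a net gain, though their inner and outer bounds did not always meet. Cheng and Devroye~\cite{ChengDevroye} obtained further outer bounds, some of which assume that only two of the four nodes adapt. Suh, Cho and Tse~\cite{SuhChoTse} then determined the whole region of sum-rate pairs. They showed that both directions can sometimes reach their perfect feedback capacities at once, by a method they named retrospective decoding. Shin and Suh~\cite{ShinSuh} later adapted that method to function computation.

The proof in~\cite{SuhChoTse} is the only one we know, and both of its halves are long. Achievability is divided into five regimes, which are divided again according to the shape of the region. The main outer bound rests on two lemmas that manipulate triple mutual information. In this work we prove the same theorem with neither the regime analysis nor those lemmas.

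Our achievability proof starts, as the original does, from the network decomposition of Suh, Goela and Gastpar~\cite{SuhGoelaGastpar}. Only two of the resulting subchannels benefit from feedback, and each needs one kind of help, which we call a \emph{request}. The new ingredient is Lemma~\ref{lem:serve}: every subchannel serves as many requests of either type as the corresponding outer bound permits. It follows by linear algebra from an explicit nonfeedback code, and it reduces the theorem to a count. The two basic transmission schemes, including retrospective decoding, are those of~\cite{SuhChoTse}. We rederive them in a notation that takes a few lines for each.

Our converse keeps the side information of El Gamal and Costa~\cite{ElGamalCosta} and the final cancellation in~\cite{SuhChoTse}. The saving comes from combining the two directions of one link at the outset. The terms that were hard to control are then bounded by a single submodularity inequality.

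\section{Model}
\label{sec:model}

For $k=1,2$, user $k$ has a message $W_k$ for user $\tilde{k}$, who has a message $\wt_k$ for user $k$. The four messages are independent and uniform. The forward IC has integer parameters $n,m\geq 0$. Let $q=\max(n,m)$ and let $\bS$ be the $q\times q$ down-shift matrix. User $k$ sends $X_k\in\mathbb{F}_2^q$, and user $\tilde{k}$ receives
\begin{align*}
Y_k=\bS^{q-n}X_k+\bS^{q-m}X_j, \qquad \{j,k\}=\{1,2\}.
\end{align*}
We write $V_k$ for the top $m$ bits of $X_k$, which are the bits that reach the other receiver. The backward IC is defined in the same way with parameters $(\nt,\mt)$. There user $\tilde{k}$ sends $\tilde{X}_k$, whose top $\mt$ bits are $\tilde{V}_k$, and user $k$ receives $\tilde{Y}_k$.

All four users may adapt. At time $i$, $X_{ki}$ is a function of $(W_k,\tilde{Y}_k^{i-1})$ and $\tilde{X}_{ki}$ is a function of $(\wt_k,Y_k^{i-1})$. After $N$ time slots, $W_k$ is decoded from $(\wt_k,Y_k^N)$ and $\wt_k$ from $(W_k,\tilde{Y}_k^N)$. The capacity region ${\cal C}$ is the closure of the set of pairs $(R,\rt)=(R_1+R_2,\rt_1+\rt_2)$ attainable with vanishing error probability.

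\section{Main Results}
\label{sec:main}

Define
\begin{align*}
\Cpf:=\max(2n-m,m),\qquad K_1:=2n,\qquad K_2:=2\max(n-m,m).
\end{align*}
A tilde marks the same quantity for the backward IC.

\begin{theorem}[Capacity region; Suh, Cho and Tse~\cite{SuhChoTse}]
\label{thm:main}
The region ${\cal C}$ consists of the nonnegative pairs $(R,\rt)$ satisfying
\begin{align}
R&\leq \Cpf, \label{eq:b1}\\
\rt&\leq \Ctpf, \label{eq:b2}\\
R+\rt&\leq K_1+\Kt_1, \label{eq:b3}\\
R+\rt&\leq K_2+\Kt_2. \label{eq:b4}
\end{align}
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:ach} proves achievability with zero-error linear schemes. Section~\ref{sec:conv} proves the converse.
\end{IEEEproof}

Two known capacities help in reading the proof, which relies on neither.

\begin{baseline}[\cite{ElGamalCosta,BreslerTse,SuhTse}]
The sum capacity of the forward IC is $\Cpf$ with perfect feedback, and $\Cno:=\min(\Cpf,K_1,K_2)$ with no feedback.
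\end{baseline}

\begin{remark}[The Bounds as Budgets]
Rewrite \eqref{eq:b3} and \eqref{eq:b4} as $R-K_\tau\leq \Kt_\tau-\rt$ for $\tau=1,2$. The left side will be the number of type-$\tau$ requests made by the forward IC, and the right side the number that the backward IC can serve. This makes precise the resource-hole interpretation in~\cite[Remark~1]{SuhChoTse}. $\Box$
\end{remark}

\section{Achievability Proof of Theorem~\ref{thm:main}}
\label{sec:ach}

After fixing notation, we present Schemes 1 and 2 of~\cite{SuhChoTse} as two examples. We then treat all parameters together.

{\bf Symbols:} Merge two consecutive time slots into one \emph{use}, and regard the two bits on each level as an element of $\mathbb{F}_4$. The channel only shifts and adds, so it has the same form over $\mathbb{F}_4$. A \emph{symbol} is a pair $x=(x^{(1)},x^{(2)})\in\mathbb{F}_4^2$, and $\sigma x:=(x^{(2)},x^{(1)})$. The swap $\sigma$ is linear, and $\sigma^2$ is the identity. Addition and subtraction coincide.

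We call users $1,2$ together \emph{Alice}, and users $\tilde{1},\tilde{2}$ together \emph{Bob}. To say that a side knows, sends or receives $x$ means that its $k$th user does so with $x^{(k)}$, for both $k$. No cooperation is involved: a side can form linear combinations of the symbols it knows, but knowing $x$ does not give it $\sigma x$. One use of the forward IC maps a column $x$ of $q$ symbols to
\begin{align}
\label{eq:channel}
y=\bS^{q-n}x+\sigma\,\bS^{q-m}x .
\end{align}

{\bf Protocols:} A \emph{protocol} is a finite list of steps. In each step one side uses one subchannel once, with an input computed from its data and from what it received in earlier steps. Suppose that a protocol conveys $\rho$ forward and $\tilde{\rho}$ backward symbols, and uses each subchannel at most $M$ times. Then
\begin{align}
\label{eq:pipeline}
(2\rho/M,\;2\tilde{\rho}/M)\in{\cal C}.
\end{align}
To see this, divide time into frames of $M$ uses and let the $j$th independent copy of the protocol perform its $i$th step in frame $i+j$. This is causal, and no frame contains the same step twice, so each frame has room for its steps. In the limit we finish one copy per frame. A symbol has four bits and a frame has $2M$ time slots, which gives \eqref{eq:pipeline}. In particular, the number of symbols per two uses is the sum rate.

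\subsection{Example 1: $(n,m)=(2,1)$, $(\nt,\mt)=(1,2)$}

Here the forward IC maps $(x_1,x_2)$ to $(x_1,x_2+\sigma x_1)$, and the backward IC maps it to $(\sigma x_1,x_1+\sigma x_2)$. Alice has data $a,b,c$ and Bob has data $\tilde{a}$. With $z:=a+\sigma b$ and $u:=a+\tilde{a}$, the steps are
\begin{align}
&\text{Alice to Bob:} & (b,\,a)&\longmapsto (b,\,z), \label{eq:ex1}\\
&\text{Bob to Alice:} & (\tilde{a}+z,\,b)&\longmapsto (\sigma u+b,\,u), \label{eq:ex2}\\
&\text{Alice to Bob:} & (u,\,c+\sigma u)&\longmapsto (u,\,c). \label{eq:ex3}
\end{align}
After \eqref{eq:ex2}, Alice knows $u$ and $\sigma u$, and hence $\tilde{a}$. This lets her neutralize the interference~\cite{Mohajer} in \eqref{eq:ex3}, from which Bob obtains $a=u+\tilde{a}$ and $c$. A second backward use carries one more symbol on the top level, so $(3,2)\in{\cal C}$. $\Box$

\subsection{Example 2: $(n,m)=(2,1)$, $(\nt,\mt)=(0,1)$}
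\label{sec:scheme2}

Now the backward IC maps $x$ to $\sigma x$. Fix $L$. Alice has data $a_t,b_t,c_t$ for $1\leq t\leq L$, and Bob has data $\tilde{a}_t$ for $1\leq t<L$. Put $\tilde{a}_L:=0$, $s_0:=0$, and for $1\leq t\leq L$,
\begin{align*}
u_t:=a_t+\tilde{a}_t,\qquad e_t:=b_t+s_{t-1},\qquad s_t:=u_t+\sigma e_t .
\end{align*}

{\bf Stage I ($t=1,\ldots,L$):} Alice sends $(b_t,\,a_t+\sigma s_{t-1})$, and Bob receives $(b_t,\,a_t+\sigma e_t)$. He now knows $e_t$. Adding $\tilde{a}_t$ to the bottom level gives him $s_t$, which he sends. Alice receives $\sigma s_t$.

{\bf Stage II ($t=L,\ldots,1$):} Suppose Alice knows $u_t$, as she does for $t=L$. She sends $(u_t,\,c_t+\sigma s_t)$, and Bob receives $(u_t,\,c_t+e_t)$. He obtains $a_t$ and $c_t$, and then $\sigma e_t$ from his Stage I reception. If $t>1$, he sends $\sigma e_t+e_{t-1}$, and Alice receives
\begin{align*}
e_t+\sigma e_{t-1}=b_t+s_{t-1}+\sigma e_{t-1}=b_t+u_{t-1}.
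\end{align*}
She obtains $u_{t-1}$, and hence $\tilde{a}_{t-1}$, so the induction continues.

This protocol uses each IC at most $2L$ times, and conveys $3L$ forward and $L-1$ backward symbols. Letting $L\to\infty$ gives $(3,1)\in{\cal C}$. $\Box$

\subsection{Generalization to Arbitrary $(n,m,\nt,\mt)$}
\label{sec:general}

{\bf Decomposition~\cite{SuhGoelaGastpar}:} If $n=m$, each level is a separate $(1,1)$ subchannel. Otherwise let $d=|n-m|$. By \eqref{eq:channel}, output level $i$ depends only on input levels $i$ and $i-d$. So the $d$ residue classes of levels modulo $d$ form separate subchannels, whose numbers of levels differ by at most one. A class of $\ell$ levels is an $(\ell,\ell-1)$ IC if $n>m$, and an $(\ell-1,\ell)$ IC if $n<m$. We call all these subchannels \emph{blocks}. Their parameters add up to $(n,m)$. The possible blocks are as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c}
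Block & $\Cno$ & $\Cpf-\Cno$ & $K_1-\Cno$ & $K_2-\Cno$\\ \hline
$(0,1)$ & $0$ & $1$ & $0$ & $2$\\
$(2,1)$ & $2$ & $1$ & $2$ & $0$\\
$(1,0)$ & $2$ & $0$ & $0$ & $0$\\
$(1,1)$ & $1$ & $0$ & $1$ & $1$\\
$(m-1,m)$, $m\geq 2$ & $m$ & $0$ & $m-2$ & $m$\\
$(m+1,m)$, $m\geq 2$ & $m+2$ & $0$ & $m$ & $m-2$
\end{tabular}
\end{center}
Only the first two have $\Cpf>\Cno$. We call $(0,1)$ \emph{deficient of type 1} and $(2,1)$ \emph{deficient of type 2}. Within one IC, a $(0,1)$ block occurs only with $(0,1)$ and $(1,2)$ blocks. A $(2,1)$ block occurs only with $(1,0)$, $(2,1)$ and $(3,2)$ blocks. The table therefore gives:
\begin{itemize}
\item[$(*)$] If an IC has a deficient block of type $\tau$, then each of its blocks has $K_\tau=\Cno$, and all its deficient blocks have type $\tau$.
\end{itemize}

\begin{definition}[Requests]
In a \emph{type-1 request}, Alice knows a symbol $a$ and Bob knows $\sigma a$. In a \emph{type-2 request}, Alice knows $a$ and $b$, and Bob knows $b$ and $z=a+\sigma b$. A request is \emph{served} if, for some $u$ such that Bob knows $u+a$, Alice learns $\sigma u$ (type 1), or both $u$ and $\sigma u$ (type 2).
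\end{definition}

A deficient forward block conveys $\Cno+1$ symbols in two uses, provided that one request of its type is served between them. For $(0,1)$, Alice sends $a$, which creates the request. Once it is served she sends $\sigma u$, and Bob receives $u$ and obtains $a$. For $(2,1)$, the two uses are \eqref{eq:ex1} and \eqref{eq:ex3}. We say that such a block is \emph{upgraded}.

In the next two lemmas, $\Cno$, $K_1$ and $K_2$ refer to the block in question.

\begin{lemma}[Nonfeedback code]
\label{lem:code}
Two uses of a block can be written as $y=\bD x+\sigma\bC x$, with matrices $\bD,\bC$ over $\mathbb{F}_4$ and $\operatorname{rank}\bD=K_1$, so that the following hold for some matrix $\bE$ with $\Cno$ columns $\bE_i$.
\begin{enumerate}
\item[(i)] For every column $w$ of symbols, the receiving side recovers $w$ from $\bD\bE w+\sigma\bC\bE w$.
\item[(ii)] Unless the block is $(0,1)$, there is a set $I$ of $K_2-\Cno$ indices such that, for $i\in I$, the receiving side also recovers $\sigma w_i$, and $\bD\bE_i\in\im\bC$.
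\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

\begin{lemma}[Serving requests]
\label{lem:serve}
Let $\tau\in\{1,2\}$, and let $\rho$ be an integer with $0\leq\rho\leq\Cno$. Two uses of a block from Bob to Alice can convey $\rho$ symbols and also serve $K_\tau-\rho$ requests of type $\tau$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:serve}.
\end{IEEEproof}

{\bf The count:} Each of $\Cpf,K_1,K_2$ is a maximum of linear forms in $(n,m)$. Its value for an IC is therefore at most the sum of its values over the blocks. In the rest of this section, these three quantities and $\Cno$ denote the sums over the forward blocks, and their tilded versions the sums over the backward blocks. This can only enlarge the region \eqref{eq:b1}--\eqref{eq:b4}. The region has integer vertices, so by time sharing it suffices to achieve each of its integer points $(R,\rt)$.

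Put $g:=R-\Cno$ and $\gt:=\rt-\Ctno$. Exchanging the directions if necessary, assume $g\geq\gt$. If $g\leq 0$, Lemma~\ref{lem:code}(i) suffices, so let $g>0$. By \eqref{eq:b1} there are at least $g$ deficient forward blocks. By $(*)$ they have a common type $\tau$, and $K_\tau=\Cno$. Thus \eqref{eq:b3} or \eqref{eq:b4}, according to $\tau$, gives
\begin{align}
\label{eq:budget}
g\leq \Kt_\tau-\rt=\Kt_\tau-\Ctno-\gt .
\end{align}

{\bf (I) $\gt\leq 0$:} By Lemma~\ref{lem:serve}, two uses of the backward blocks convey $\rt$ symbols and serve $\Kt_\tau-\rt\geq g$ requests. Upgrade $g$ forward blocks, and use the nonfeedback code on the others. This conveys $\Cno+g=R$ forward symbols in two uses, so \eqref{eq:pipeline} gives $(R,\rt)\in{\cal C}$.

{\bf (II) $\gt>0$:} By \eqref{eq:b2} there are at least $\gt$ deficient backward blocks. Since \eqref{eq:budget} gives $\Kt_\tau>\Ctno$, property $(*)$ shows that their type is not $\tau$. By the table, each contributes $2$ to $\Kt_\tau-\Ctno$. Pair $\gt$ of them with $\gt$ deficient forward blocks. Each pair is an instance of Example 2, possibly with the directions exchanged, and so gains one symbol per two uses in each direction.

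By Lemma~\ref{lem:serve} and \eqref{eq:budget}, the unpaired backward blocks carry their full nonfeedback rates while serving
\begin{align*}
\Kt_\tau-\Ctno-2\gt\;\geq\; g-\gt
\end{align*}
requests. Use these to upgrade $g-\gt$ further forward blocks, and use the nonfeedback code on the rest. Now repeat this protocol for the unpaired blocks $L$ times, and run Example 2 with parameter $L$ once on each pair. Every block is used at most $2L$ times. At least $(L-1)(\Cno+g)$ forward and $(L-1)(\Ctno+\gt)$ backward symbols are conveyed. Applying \eqref{eq:pipeline} and letting $L\to\infty$ gives $(R,\rt)\in{\cal C}$. $\Box$

\section{Converse Proof of Theorem~\ref{thm:main}}
\label{sec:conv}

From here on, $\Cpf$, $K_1$ and $K_2$ are again those of Section~\ref{sec:main}, and $\epsilon_N\to0$ as $N\to\infty$.

\subsection{Proof of the Cutset and Perfect Feedback Bounds}

These arguments are standard~\cite{SuhTse,SuhWangTse,SuhChoTse}. Both use one consequence of Fano's inequality: if some messages can be reliably decoded from the remaining messages and $N\kappa$ further bits, then their total rate is at most $\kappa$.

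{\bf Proof of \eqref{eq:b3}:} Suppose we are given $(W_2,\wt_1)$ and, at every time, the top $n$ bits of $X_1$ and the top $\nt$ bits of $\tilde{X}_2$. From $(Y_1^{i-1},\tilde{Y}_2^{i-1})$ we can compute $(\tilde{X}_{1i},X_{2i})$, and then $(Y_{1i},\tilde{Y}_{2i})$. By induction we obtain $(Y_1^N,\tilde{Y}_2^N)$, and can decode $(W_1,\wt_2)$. Hence $R_1+\rt_2\leq n+\nt$. Adding the symmetric bound on $R_2+\rt_1$ gives \eqref{eq:b3}.

{\bf Proof of \eqref{eq:b1} and \eqref{eq:b2}:} Suppose we are given $(\wt_1,\wt_2)$, $Y_2^N$ and, at every time, the bottom $(n-m)^+$ bits of $X_1$. First decode $W_2$. From $(Y_1^{i-1},Y_2^{i-1})$ we can compute all backward signals so far, and hence $X_{2i}$. Then $Y_{2i}$ reveals $V_{1i}$, which completes $X_{1i}$ and gives $Y_{1i}$. By induction we obtain $Y_1^N$, and can decode $W_1$. Hence $R\leq q+(n-m)^+=\Cpf$. The proof of \eqref{eq:b2} is symmetric.

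\subsection{Proof of the Fourth Bound}
\label{sec:fourth}

Let $M_k:=(W_k,\wt_k)$ and $T_k:=(V_k^N,\tilde{V}_k^N)$. Thus $T_k$ is everything that the other link hears from link $k$. By Fano's inequality,
\begin{align}
N(R_1+\rt_1-\epsilon_N)&\leq I(W_1;Y_1^N,T_1|\wt_1)+I(\wt_1;\tilde{Y}_1^N,T_1|W_1) \nonumber\\
&=\big\{H(Y_1^N,T_1|\wt_1)+H(\tilde{Y}_1^N,T_1|W_1)\big\} \nonumber\\
&\quad-\big\{H(Y_1^N,T_1|M_1)+H(\tilde{Y}_1^N,T_1|M_1)\big\}. \label{eq:fano}
\end{align}

For the first brace, recall that $\tilde{V}_{1i}$ is a function of $(\wt_1,Y_1^{i-1})$ and that $V_{1i}$ is a function of $(W_1,\tilde{Y}_1^{i-1})$. Apply the chain rule in the orders $(\tilde{V}_{1i},V_{1i},Y_{1i})$ and $(V_{1i},\tilde{V}_{1i},\tilde{Y}_{1i})$, respectively, and drop some conditioning:
\begin{align*}
H(Y_1^N,T_1|\wt_1)&\leq\sum_i\big\{H(V_{1i}|V_1^{i-1},\tilde{V}_1^{i})+H(Y_{1i}|V_{1i})\big\},\\
H(\tilde{Y}_1^N,T_1|W_1)&\leq\sum_i\big\{H(\tilde{V}_{1i}|V_1^{i-1},\tilde{V}_1^{i-1})+H(\tilde{Y}_{1i}|\tilde{V}_{1i})\big\}.
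\end{align*}
The first terms of the two sums add up to $H(T_1)$. Given $V_{1i}$, only the bottom $\max(n-m,m)$ levels of $Y_{1i}$ are uncertain, so $H(Y_{1i}|V_{1i})\leq K_2/2$. Likewise $H(\tilde{Y}_{1i}|\tilde{V}_{1i})\leq\Kt_2/2$. The first brace is therefore at most $H(T_1)+N(K_2+\Kt_2)/2$.

For the second brace,
\begin{align}
H(Y_1^N,T_1|M_1)+H(\tilde{Y}_1^N,T_1|M_1)
&\overset{(a)}{\geq} H(T_1|M_1)+H(Y_1^N,\tilde{Y}_1^N,T_1|M_1) \nonumber\\
&\overset{(b)}{\geq} H(T_1|M_1)+H(T_2|M_1). \label{eq:submod}
\end{align}
Step $(a)$ is submodularity of entropy. Step $(b)$ holds because $(M_1,Y_1^N,\tilde{Y}_1^N)$ determines the inputs $(X_1^N,\tilde{X}_1^N)$, and removing these from the outputs leaves $T_2$.

Finally, since $M_1$ and $M_2$ are independent,
\begin{align*}
H(T_1)-H(T_1|M_1)=I(T_1;M_1)\leq I(T_1;M_1|M_2)\leq H(T_1|M_2).
\end{align*}
Substituting into \eqref{eq:fano} gives
\begin{align*}
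N(R_1+\rt_1-\epsilon_N)\leq \tfrac{N}{2}(K_2+\Kt_2)+H(T_1|M_2)-H(T_2|M_1).
\end{align*}
Add the same inequality with the indices $1$ and $2$ exchanged. The entropy terms cancel, and \eqref{eq:b4} follows. $\Box$

\section{Discussion}

\subsection{Comparison with the Original Achievability Proof}

In~\cite[Appendix~A]{SuhChoTse}, corner points are treated according to the regime and the shape of the region. The regimes in which only one direction gains from feedback are argued by extending small examples. Lemma~\ref{lem:serve} supplies the underlying statement for every block, so the count needs only the sign of $\gt$. The count also covers parameters such as $(n,m,\nt,\mt)=(9,4,1,3)$. These lie in a subcase that the arXiv version of~\cite{SuhChoTse} treats as empty, namely case (III) of (R5) with $m/n\leq 1/2$.

Several of the feedback operations have earlier special cases. The relay through a $(0,1)$ block comes from~\cite{SuhTse}. Cancelling known feedback at the unintended receiver, and returning $b$ over a cross link, appear in~\cite{SuhWangTse}. The type-2 operation in Appendix~\ref{app:serve} extends \eqref{eq:ex2}, which is from~\cite{SuhChoTse}, to every block with a suitable code.

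\subsection{Comparison with the Original Converse}

The proof in~\cite[Section~V]{SuhChoTse} also arrives at the difference $I(T_1;M_1)-H(T_2|M_1)$ and cancels it against its mirror image. It gets there by following time-indexed mutual informations through two lemmas. In Section~\ref{sec:fourth} the subtracted entropies are never expanded in time. Their overlap $T_1$ stays visible, and \eqref{eq:submod} extracts the term $H(T_1|M_1)$ that the cancellation needs.

\section{Conclusion}

We gave a short proof of the capacity theorem of Suh, Cho and Tse for all $(n,m,\nt,\mt)$. The two bounds on the total rate are budgets for two types of feedback request, and retrospective decoding is called on only when both directions exceed their nonfeedback rates. Like the original theorem, the result concerns sum-rate pairs in the symmetric deterministic model. It would be interesting to know whether the same accounting applies to asymmetric or Gaussian channels.

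\appendices

\section{Proof of Lemma~\ref{lem:code}}
\label{app:code}

Except for the $(1,1)$ block, we stack the two uses of \eqref{eq:channel}, so that $\operatorname{rank}\bD=2n=K_1$.

\emph{Blocks $(0,1)$, $(1,0)$ and $(2,1)$:} For $(0,1)$ there is nothing to prove. For the other two, send one symbol in each use on the lowest level, which causes no interference, and take $I=\emptyset$.

\emph{Block $(1,1)$:} Let the second transmitter and the second receiver list the two uses in reverse order. The block then reads $y_1=x_1+\sigma x_2$, $y_2=x_2+\sigma x_1$. So $\bD$ is the $2\times2$ identity and $\bC$ is invertible. The input $(w_1,0)$ gives the output $(w_1,\sigma w_1)$, and we take $I=\{1\}$.

\emph{Blocks $(m\pm1,m)$ with $m\geq2$:} Put $\lambda_0=\lambda_m=0$, and let $\lambda_1,\ldots,\lambda_{m-1}$ alternate between two distinct nonzero elements of $\mathbb{F}_4$. Then $\lambda_{i-1}+\lambda_i\neq0$ for $1\leq i\leq m$. In the first use, send $x_i=w_i$ on every level. In the second, send $x_i'=\lambda_iw_{i+1}$ for $1\leq i\leq m$. Here and below $w_0=0$, and terms with the factor $\lambda_m$ are omitted.

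For $(m-1,m)$ the outputs are $y_i=\sigma w_i+w_{i-1}$ and $y_i'=\lambda_i\sigma w_{i+1}+\lambda_{i-1}w_i$. Hence
\begin{align*}
y_i'+\lambda_iy_{i+1}=(\lambda_{i-1}+\lambda_i)\,w_i,\qquad 1\leq i\leq m .
\end{align*}
The receiving side obtains every $w_i$, and then every $\sigma w_i=y_i+w_{i-1}$. Since $\bC$ is the identity, we take $I=\{1,\ldots,m\}$.

For $(m+1,m)$, also send $x'_{m+1}=w_{m+2}$. It arrives cleanly because $x_m'=0$. The other outputs are $y_i=w_i+\sigma w_{i-1}$ and $y_i'=\lambda_iw_{i+1}+\lambda_{i-1}\sigma w_i$. Hence
\begin{align*}
y_i'+\lambda_iy_{i+1}=(\lambda_{i-1}+\lambda_i)\,\sigma w_i,\qquad 1\leq i\leq m .
\end{align*}
The receiving side obtains $\sigma w_1,\ldots,\sigma w_m$, and then $w_i=y_i+\sigma w_{i-1}$ for $i\leq m+1$. Here $\bD$ is the identity, and $\im\bC$ consists of the vectors that vanish on the top level in both uses. Only $w_1$ and $w_2$ are sent on a top level, so we take $I=\{3,\ldots,m\}$.

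In every case the number of symbols and the size of $I$ agree with the table. $\Box$

\section{Proof of Lemma~\ref{lem:serve}}
\label{app:serve}

A symbol that Bob can convey to Alice serves one request of either type. For type 1 he conveys $\sigma a$, and $u=a$. For type 2 he conveys $z$, and Alice takes $u=z+a=\sigma b$, for which $\sigma u=b$ and $u+a=z$. So it suffices to treat $\rho=\Cno$. Let $w$ be any column of $\Cno$ symbols known to Bob, and take $\bD,\bC,\bE$ from Lemma~\ref{lem:code}.

\emph{Type 1:} By Lemma~\ref{lem:code}(i), the vector $\bD\bE w^{(1)}+\bC\bE w^{(2)}$ determines $w^{(1)}$. Hence $\bD\bE$ is injective and $\im\bD\bE\cap\im\bC\bE=\{0\}$. Choose a complement $Z$ of $\im\bD\bE$ in the output space that contains $\im\bC\bE$. Since $\im\bD\bE\subseteq\im\bD$, the space $Z\cap\im\bD$ has dimension $K_1-\Cno$. Choose $\bF$ so that the columns of $\bD\bF$ form a basis of this space.

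Stack $K_1-\Cno$ requests into a column $a$. Bob sends $\bE w+\bF\sigma a$, and Alice receives
\begin{align*}
\bD\bE w+\big(\bD\bF\sigma a+\sigma\bC\bE w\big)+\bC\bF a .
\end{align*}
She knows the last term and removes it. At each of her users, the first term lies in $\im\bD\bE$ and the term in parentheses lies in $Z$, so she can separate them. The first gives $w$. Applying a left inverse $\Lambda$ of $\bD\bF$ to the second gives $\sigma u$, where $u=a+\Lambda\bC\bE w$. Bob knows $u+a$, so all the requests are served.

\emph{Type 2:} On a $(0,1)$ block, Bob sends in each use the symbol $b$ of one request. Alice receives $u=\sigma b$ and already knows $\sigma u=b$, while Bob knows $u+a=z$. This serves two requests.

On any other block, assign a request $(a_i,b_i,z_i)$ to each $i\in I$, and choose a vector $h_i$ with $\bC h_i=\bD\bE_i$. Bob sends
\begin{align*}
\bE w+\sum_{i\in I}\big(\bE_iz_i+h_ib_i\big).
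\end{align*}
Put $u_i=w_i+a_i$ for $i\in I$, and $u_i=w_i$ otherwise. Since $z_i+\sigma b_i=a_i$ and $\sigma z_i=\sigma a_i+b_i$, Alice receives
\begin{align*}
\bD\bE u+\sigma\bC\bE u+\sum_{i\in I}\big(\bC\bE_i+\bD h_i\big)b_i .
\end{align*}
She knows the last sum and removes it. By Lemma~\ref{lem:code} she recovers $u$, and hence $w$, together with $\sigma u_i$ for each $i\in I$. Bob knows $u_i+a_i=w_i$, so all $K_2-\Cno$ requests are served. $\Box$

\end{document}
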